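\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\X{\mathfrak X}
\newcommand\E{\mathcal E}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\si{\sigma}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tn[1]{\Vert #1\Vert_{\mathrm T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Equivalence of determinantal measures]{Equivalence and disjointness\\ of determinantal measures}
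\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanski asked how to decide, from the correlation kernels, whether two determinantal measures on a countable set are equivalent or disjoint. We study this problem for Hermitian kernels with no integrable or other special structure.

For all kernels with spectrum inside $(0,1)$ we prove a dichotomy of Kakutani--H\'ajek type, with a necessary and sufficient criterion. We then give two tests in terms of the matrix entries. The first is a gauge invariant power series built from cyclic products. For arbitrary kernels, projections included, its divergence at a universal point implies disjointness, and its radius of convergence is positive exactly when the measures can be made equivalent by independent noise.

The second test identifies the closeness of kernels that is responsible for equivalence when the spectra lie inside $(0,1)$. The Hilbert--Schmidt condition has to be replaced by square summability along transversals, which is always sufficient and generically necessary. For ordered kernels it reduces to Kakutani's series for the one-point functions.
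\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Our model is the theorem of H\'ajek \cite{Haj} and Feldman \cite{Fel}. We recall its simplest case, in which $\X$ is a countable set.

\smallskip

\noindent\textbf{Theorem.} \emph{Two centered Gaussian measures on $\R^\X$, whose covariances are bounded invertible operators on $\ell^2(\X)$, are either equivalent or disjoint (that is, mutually singular). They are equivalent if and only if their relative entropy is finite, and this happens if and only if the covariances differ by a Hilbert--Schmidt operator.}

\smallskip

Kakutani's theorem \cite{Kak} is the counterpart for product measures. The aim of this paper is to find out what becomes of these assertions for determinantal measures.

\subsection{Determinantal measures}

Points of $\Om=\{0,1\}^\X$ are viewed as subsets of $\X$. A \emph{positive contraction} is a selfadjoint operator $K$ on $\ell^2(\X)$ with $0\le K\le1$. It defines a unique probability measure $M^K$ on $\Om$ such that
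$$
M^K\{\om:\om\supseteq S\}=\det K_S
$$
for all finite $S\subset\X$, where $K_S=[K(x,y)]_{x,y\in S}$; see \cite{Lyo}, \cite{ST}. Diagonal kernels give product measures.

We call $K$ a \emph{strict contraction} if $\Vert 2K-1\Vert<1$, that is, if its spectrum lies in $(0,1)$. This is the analogue of the invertibility assumption in the theorem above. It is also the class in which Shirai and Takahashi \cite{ST} studied the Gibbs property. For any positive contraction $K$ and $0<t<1$, the operator
\begin{equation}\label{noise}
K_t:=\tfrac12+t\,(K-\tfrac12)
\end{equation}
is a strict contraction. The measure $M^{K_t}$ is obtained from $M^K$ by \emph{noise}: each coordinate is flipped independently with probability $(1-t)/2$.

\subsection{The equivalence/disjointness problem}

Olshanski \cite{Ols11}, \cite[\S1.4]{Ols20} asked whether equivalence of $M^K$ and $M^{K'}$ can be recognized from the kernels, and suggested that some kind of closeness of $K$ and $K'$ might be responsible for it. The obstacle he pointed out is that the measure does not determine the kernel. For instance, conjugation by a diagonal unitary operator (a gauge transformation) leaves $M^K$ unchanged.

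The closest earlier result is in \cite{Ols20}. There a canonical projection kernel is singled out for certain limits of orthogonal polynomial ensembles. For these measures equivalence is reduced to equivalence of fermion quasifree states, that is, to a Hilbert--Schmidt condition and an index condition. Bufetov \cite{Buf} proved equivalence for projections whose ranges differ by a suitable multiplication operator. For strict contractions, the Powers--St{\o}rmer theorem \cite{PS} shows that a Hilbert--Schmidt difference is sufficient. Upper bounds for the Hellinger distance were given by Baraud \cite{Bar}, and the Fisher information on a fixed finite set was studied by Brunel, Moitra, Rigollet, and Urschel \cite{BMRU}. We know of no earlier criterion for general pairs of kernels, apart from the pathwise test of Kabanov, Liptser, and Shiryaev \cite{KLS}, which applies to any pair of measures.

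\subsection{Organization of the paper and summary of results}

We write $H(M\,|\,M')$ for relative entropy. It is the supremum of the relative entropies of the marginals on finite subsets of $\X$.

\subsubsection{The dichotomy}
Section \ref{s2} contains preliminaries. In Section \ref{s3} we treat arbitrary strict contractions $K,K'$. Theorem \ref{thmA} states that $M^K$ and $M^{K'}$ are equivalent or disjoint according as $H(M^K\,|\,M^{K'})$ is finite or infinite. This amounts to the convergence or divergence of a numerical series formed from Schur complements of the kernels. For diagonal kernels it is Kakutani's series.

\subsubsection{The cycle series}
For a finite nonempty set $S\subset\X$, put
\begin{equation}\label{kappa}
\ka_S(K):=(-1)^{|S|-1}\sum_{\pi}\prod_{x\in S}A(x,\pi(x)),\qquad A:=2K-1,
\end{equation}
where $\pi$ runs over the permutations of $S$ that consist of a single cycle. These real numbers are the cumulants of the variables $2\om(x)-1$, so they depend only on $M^K$. The \emph{cycle series} of the pair $K,K'$ is
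\begin{equation}\label{series}
\E(r):=\sum_{S}r^{|S|}\bigl(\ka_S(K)-\ka_S(K')\bigr)^2=\sum_{k\ge1}\E_k\,r^k\in[0,\infty].
\end{equation}
Its first coefficients are
$$
\E_1=4\sum_x(K(x,x)-K'(x,x))^2,\quad \E_2=16\sum_{\{x,y\}}\bigl(|K(x,y)|^2-|K'(x,y)|^2\bigr)^2.
$$

Theorem \ref{thmB} states that there are absolute constants $\rho_0,C_0>0$ such that
$$
\E(1-C_0\rho^2)\le 2H(M^K\,|\,M^{K'})\le\E(1+C_0\rho^2)
$$
whenever $\Vert2K-1\Vert,\Vert2K'-1\Vert\le\rho\le\rho_0$. Through \eqref{noise} this applies to \emph{all} positive contractions (Corollary \ref{corB}). Divergence of $\E$ at a universal point implies disjointness. The measures stay disjoint under every noise if and only if the radius of convergence of $\E$ is zero.

\subsubsection{Closeness of kernels}
A \emph{transversal} is a finite set of matrix positions with at most one position in each row and each column. For a matrix $\De$ put
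$$
\Tn\De^2:=\sup_{\text{transversals }T}\ \sum_{(x,y)\in T}|\De(x,y)|^2 .
$$
Theorem \ref{thmC} states that for arbitrary strict contractions
$$
H(M^K\,|\,M^{K'})\le C\,\Tn{K-K'}^2,
$$
with $C$ depending only on the distance of the spectra from $0$ and $1$. Conversely, if $\Tn\De=\infty$, then $M^K$ and $M^{K+\De}$ are disjoint for generic $K$. So this norm describes exactly the perturbations that always preserve equivalence. It is much weaker than the Hilbert--Schmidt norm, and it is finite for some noncompact operators.

\subsubsection{Applications and limitations}
In Section \ref{s6} we show that for ordered strict contractions $K\le K'$ equivalence is decided by the diagonal entries alone. We also show by examples that the general criterion cannot be simplified in the obvious ways. Correlation functions of bounded order do not suffice, closeness of kernels is not necessary for any choice of the kernels, and the window of width $\rho^2$ in Theorem \ref{thmB} cannot be closed.

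For kernels whose spectrum touches $0$ or $1$, and in particular for projections, we settle the problem only after the addition of noise. Without noise we obtain a sufficient condition for disjointness, but not a full criterion.

\section{Spin variables}\label{s2}

In this section $\X$ is finite and $n=|\X|$. Here and in Sections \ref{s3} and \ref{s5}, the letter $C$ denotes constants that may depend on a given number $\rho\in(0,1)$, but on nothing else.

\subsection{The generating polynomial}

We use the spins $\si_x=2\om(x)-1$ and the matrix $A=2K-1$. We write $\mu_A$ for $M^K$, viewed as a function on $\{\pm1\}^\X$, and $\EE_A$, $\Var_A$ for the corresponding expectation and variance. A vector $z\in\C^\X$ is identified with a diagonal matrix, and $z_S:=\prod_{x\in S}z_x$. If $f$ is a function of $\si$, then $f^x$ is its value after flipping $\si_x$. Put
$$
P_A(z):=\det(1+zA)=\sum_{S\subseteq\X}z_S\det A_S .
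$$
Inclusion--exclusion gives the known formula (see \cite{ST}, \cite{FLQ})
\begin{equation}\label{mu}
\mu_A(\si)=2^{-n}P_A(\si)=2^{-n}\det\si\cdot\det(\si+A).
\end{equation}
Thus $\EE_A\si_S=\det A_S$. Noise multiplies this moment by $t^{|S|}$, so it takes $\mu_A$ to $\mu_{tA}$, as claimed after \eqref{noise}. Also
\begin{equation}\label{heat}
t\,\partial_t\mu_{tA}=\tfrac12\sum_x(\mu_{tA}-\mu_{tA}^x).
\end{equation}
From $\log P_A=\sum_{k\ge1}\frac{(-1)^{k-1}}k\tr(zA)^k$ we see that $\ka_S(K)$ is the coefficient of $z_S$ in $\log P_A$.

If $\Vert A\Vert\le\rho$, then the matrix $R=R(\si):=(\si+A)^{-1}$ is Hermitian and $\Vert R\Vert\le(1-\rho)^{-1}$.

\subsection{Conditioning and flips}

\begin{lemma}\label{cond}
Let $\Vert A\Vert<1$ and $\X=Y\sqcup Z$. The marginal of $\mu_A$ on $Y$ is $\mu_{A_{YY}}$. Given the spins $\si_Y$ on $Y$, the conditional measure on $Z$ is $\mu_{\tilde A}$, where
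$$
\tilde A=A_{ZZ}-A_{ZY}(\si_Y+A_{YY})^{-1}A_{YZ}.
$$
Moreover, $P_A(\si_Y,z)=P_{A_{YY}}(\si_Y)P_{\tilde A}(z)$ and $\Vert\tilde A\Vert\le\Vert A\Vert$.
\end{lemma}

\begin{proof}
The factorization is Schur's determinant formula, and the assertions about measures follow from it and \eqref{mu}. Given $v\in\C^Z$, let $u=-(\si_Y+A_{YY})^{-1}A_{YZ}v$. Then $A(u\oplus v)=(-\si_Yu)\oplus\tilde Av$. Hence $\Vert u\Vert^2+\Vert\tilde Av\Vert^2\le\Vert A\Vert^2(\Vert u\Vert^2+\Vert v\Vert^2)$, which gives the norm bound.
\end{proof}

\begin{lemma}\label{flip}
Let $\Vert A\Vert\le\rho$ and $\mu=\mu_A$. For every $\si$ and $x$,
$$
\Bigl|\log\frac{\mu^x}\mu\Bigr|\le C\Vert A\Vert,\qquad \sum_{y\in\X}\Bigl|\log\frac{(\mu^x)^y\,\mu}{\mu^x\mu^y}\Bigr|\le C\Vert A\Vert .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{cond} with $Z=\{x\}$, we have $\mu^x/\mu=(1-a)/(1+a)$ for some $|a|\le\Vert A\Vert$. This gives the first bound, and also bounds the term $y=x$ in the second.

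Flipping $\si_x$ subtracts $2\si_x$ from a diagonal entry of $\si+A$. So for $y\ne x$, formula \eqref{mu} gives
$$
\frac{\mu^x}\mu=2\si_xR(x,x)-1,\qquad \frac{(\mu^x)^y}{\mu}-\frac{\mu^x}\mu\cdot\frac{\mu^y}\mu=-4\si_x\si_y|R(x,y)|^2 .
$$
Both terms on the left of the last equality are at least $C^{-1}$. Therefore their logarithms differ by at most $C|R(x,y)|^2$. Finally, $\sum_{y\ne x}|R(x,y)|^2\le\Vert R-\si\Vert^2$, and $R-\si=-RA\si$.
\end{proof}

\subsection{A Poincar\'e inequality}

The next lemma also follows from the spectral gap theorem of \cite{ALOV}. We give a short proof with fermions.

\begin{lemma}\label{poinc}
If $\Vert A\Vert\le1$, then $\Var_Af\le\sum_x\EE_A(f-f^x)^2$ for every real function $f$.
\end{lemma}

\begin{proof}
Every positive contraction is a compression of a projection on a larger finite set. So we may assume that $K$ is the projection onto a subspace $L$ of dimension $N$. Let $\Psi\in\bigwedge^N\C^\X$ be the wedge product of an orthonormal basis of $L$. Its coordinates in the standard basis $\{e_\om\}$ satisfy $|\Psi(\om)|^2=M^K(\om)$. Let $f$ act on the exterior algebra by $e_\om\mapsto f(\om)e_\om$, and let $a^-_x$ be the annihilation operators.

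Choose an orthonormal basis $\{v_j\}$ of $L^\perp$ and put $b_j=\sum_x\overline{v_j(x)}\,a^-_x$. The operator $\sum_jb_j^*b_j$ counts the factors from $L^\perp$. On $\bigwedge^N\C^\X$ it has nonnegative integer spectrum and kernel $\C\Psi$. Since $b_j\Psi=0$, Bessel's inequality gives
$$
\Var_A f\le\sum_j\Vert b_jf\Psi\Vert^2=\sum_j\Vert[b_j,f]\Psi\Vert^2\le\sum_x\Vert[a^-_x,f]\Psi\Vert^2.
$$
The last sum equals $\EE_A\sum_{x\in\om}(f-f^x)^2$.
\end{proof}

\section{The dichotomy for strict contractions}\label{s3}

The main point of this section is that the logarithm of the likelihood ratio is concentrated around its mean. We prove this by differentiating along the noise, in the manner of the semigroup method \cite{BGL}.

\begin{proposition}\label{var}
Let $\X$ be finite and $\Vert A\Vert,\Vert A'\Vert\le\rho<1$. Then
$$
\Var_A\Bigl(\log\frac{\mu_A}{\mu_{A'}}\Bigr)\le C\,H(\mu_A\,|\,\mu_{A'}).
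$$
\end{proposition}

\begin{proof}
For $0\le t\le1$ put $\mu=\mu_{tA}$, $\nu=\mu_{tA'}$ and $F=\log(\mu/\nu)$. All expectations below are taken with respect to $\mu$. Let $H(t)=\EE F$ and $V(t)=\Var F$, so that $H(0)=V(0)=0$. Put
$$
g_x=F^x-F,\qquad \psi(g)=e^g-1-g,\qquad Z=\sum_x\psi(g_x).
$$
By Lemma \ref{flip}, $|g_x|\le C$. On this range $\psi(g)$ is comparable to $g^2$.

\emph{Step} 1 (Derivatives in $t$). By \eqref{heat}, $t\,\partial_tF=\frac12\sum_x(\mu^x/\mu)(e^{-g_x}-1)$. Hence, for a smooth function $\phi$,
$$
t\frac d{dt}\EE\phi(F)=\frac12\sum_x\sum_\si\bigl[(\mu-\mu^x)\phi(F)+\mu^x\phi'(F)(e^{-g_x}-1)\bigr].
$$
In the terms containing $\mu^x$ we flip the summation variable $\si_x$. This turns $F$ into $F+g_x$ and $g_x$ into $-g_x$, and gives
$$
t\frac d{dt}\EE\phi(F)=\frac12\sum_x\EE\bigl[\phi(F)-\phi(F+g_x)+\phi'(F+g_x)(e^{g_x}-1)\bigr].
$$
For $\phi(u)=u$ we obtain $tH'=\frac12\EE Z$. Next take $\phi(u)=(u-m)^2$ and set $m=H(t)$ after differentiating. This is legitimate because $\partial_m\EE(F-m)^2$ vanishes at $m=\EE F$. We obtain
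\begin{equation}\label{Vprime}
tV'=\Cov(F,Z)+\frac12\sum_x\EE\bigl[2g_x(e^{g_x}-1)-g_x^2\bigr]\le\sqrt{V\Var Z}+CtH'.
\end{equation}

\emph{Step} 2 (Concentration of $Z$). By Lemma \ref{flip}, applied to $tA$ and $tA'$, the symmetric matrix $J(x,y)=|g_x^y-g_x|$ has row sums at most $Ct$. So $\Vert J\Vert\le Ct$. Since $\psi$ is convex,
$$
Z-Z^y\le\sum_x\psi'(g_x)(g_x-g_x^y)\le\sum_x|\psi'(g_x)|\,J(x,y).
$$
Therefore
$$
\sum_y(Z-Z^y)_+^2\le Ct^2\sum_x\psi'(g_x)^2\le Ct^2Z .
$$
Flipping $\si_y$ and using $\mu^y\le C\mu$, we see that $\EE(Z^y-Z)_+^2\le C\,\EE(Z-Z^y)_+^2$. Now Lemma \ref{poinc} gives $\Var Z\le Ct^2\,\EE Z\le Ct^3H'$.

\emph{Step} 3. Inserting this in \eqref{Vprime}, we get $V'\le\sqrt{CVH'}+CH'\le V+CH'$. As $H'\ge0$, Gronwall's inequality yields $V(1)\le CH(1)$.
\end{proof}

Now let $\X=\{1,2,\dots\}$, with an arbitrary enumeration. For a strict contraction $K$ and a set $S\subseteq\{1,\dots,n-1\}$ define
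$$
p^K_n(S):=K(n,n)-\sum_{x,y<n}K(n,x)\,\bigl(K_{\{1,\dots,n-1\}}-\mathbf 1_{S^c}\bigr)^{-1}(x,y)\,K(y,n),
$$
where $\mathbf1_{S^c}$ is the diagonal indicator matrix of $\{1,\dots,n-1\}\setminus S$. By Lemma \ref{cond}, this is the conditional probability that $n\in\om$, given $\om\cap\{1,\dots,n-1\}=S$. The probability of the latter event is
$$
w^K_n(S):=\bigl|\det(K_{\{1,\dots,n-1\}}-\mathbf 1_{S^c})\bigr|.
$$

\begin{theorem}\label{thmA}
For strict contractions $K$ and $K'$, the following are equivalent:

{\rm(i)} $M^K$ and $M^{K'}$ are not disjoint;

{\rm(ii)} $M^K$ and $M^{K'}$ are equivalent;

{\rm(iii)} $H(M^K\,|\,M^{K'})<\infty$;

{\rm(iv)} $\displaystyle\sum_{n\ge1}\ \sum_{S\subseteq\{1,\dots,n-1\}}w^K_n(S)\bigl(p^K_n(S)-p^{K'}_n(S)\bigr)^2<\infty$.
\end{theorem}

\begin{proof}
Choose $\rho<1$ bounding the norms of $2K-1$ and $2K'-1$. Let $F_n$ be the logarithm of the ratio of the marginals on $\{1,\dots,n\}$, and let $H_n=\int F_n\,dM^K$. Then $H_n$ increases to $H:=H(M^K\,|\,M^{K'})$.

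Suppose $H=\infty$, and let $B_n=\{F_n\ge H_n/2\}$. Proposition \ref{var} and Chebyshev's inequality give $M^K(B_n)\ge1-C/H_n$. On the other hand, $M^{K'}(B_n)\le e^{-H_n/2}$. So the measures are disjoint, which proves (i)$\Rightarrow$(iii).

Suppose $H<\infty$. Then the $M^{K'}$-martingale $e^{F_n}$ is bounded in $L\log L$, hence uniformly integrable, and so $M^K\ll M^{K'}$. In particular (i) holds. Since (i) is symmetric, the same two steps give $M^{K'}\ll M^K$. Thus (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

By the chain rule, $H$ is the series in (iv) with each square replaced by the relative entropy of the two Bernoulli laws. By Lemma \ref{cond} their parameters lie in $[\frac{1-\rho}2,\frac{1+\rho}2]$, where this entropy is comparable to the square. Hence (iii)$\Leftrightarrow$(iv).
\end{proof}

\begin{remark}
The criterion of \cite{KLS} concerns the almost sure convergence of the random series $\sum_n(p^K_n-p^{K'}_n)^2$. Theorem \ref{thmA} says that here this series either has finite mean or diverges almost surely. It is this fact that lets us turn lower bounds on entropy into disjointness.
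\end{remark}

\section{The cycle series}\label{s4}

In this section we compare the entropy with the series \eqref{series}. All implied constants here are absolute. Sums of squared cumulants are familiar as upper bounds in the low-degree method of statistics \cite{SW}. For determinantal measures they give bounds from both sides.

\subsection{A two-sided estimate}

\begin{theorem}\label{thmB}
There are absolute constants $\rho_0\in(0,\frac14]$ and $C_0>0$, with $C_0\rho_0^2\le\frac12$, such that the following holds. If $\Vert2K-1\Vert\le\rho$ and $\Vert2K'-1\Vert\le\rho$ for some $\rho\le\rho_0$, then
\begin{equation}\label{twosided}
\E(1-C_0\rho^2)\le2H(M^K\,|\,M^{K'})\le\E(1+C_0\rho^2).
\end{equation}
In particular, the measures are equivalent if $\E(1+C_0\rho^2)<\infty$, and disjoint if $\E(1-C_0\rho^2)=\infty$.
\end{theorem}

The idea is to reveal one spin. The entropy then changes according to the chain rule. We show that, on average over the choice of the spin, $\frac12\E(r)$ obeys almost the same rule, and that the sign of the error is determined by $r$.

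\begin{proof}
The last assertion follows from \eqref{twosided} and Theorem \ref{thmA}. All three quantities in \eqref{twosided} are increasing limits over finite subsets, so we assume that $\X$ is finite. Let $A=2K-1$, $A'=2K'-1$, $\rho\le\frac14$ and $r\in[\frac12,2]$.

\emph{Step} 1 (A seminorm). We consider functions with real Taylor coefficients that are holomorphic near the polydisc $\mathbb D=\{z:|z_x|\le\sqrt r\text{ for all }x\}$. Let $f_S$ be the coefficient of the multilinear monomial $z_S$ in $f$, and put
$$
\langle f,g\rangle=\sum_{S\subseteq\X}r^{|S|}f_Sg_S,\qquad \Vert f\Vert^2=\langle f,f\rangle .
$$
So $\Vert f\Vert$ is the $L^2$ norm of the multilinear part of $f$ on the torus $\{|z_x|=\sqrt r\}$. This is at most the $L^2$ norm of $f$ itself. Moreover, the multilinear part of a product $bf$ is unchanged when $f$ is replaced by its multilinear part. It follows that $\Vert bf\Vert\le\sup_{\mathbb D}|b|\cdot\Vert f\Vert$. In the same way, for a matrix function $\beta(z)$,
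\begin{equation}\label{mult}
\sum_y\Bigl\Vert\sum_x\beta_{xy}f_x\Bigr\Vert^2\le\sup_{\mathbb D}\Vert\beta(z)\Vert_{\mathrm{op}}^2\sum_x\Vert f_x\Vert^2 .
\end{equation}

Put
$$
\Phi=\log P_A-\log P_{A'},\qquad \Phi_{(x)}=\Phi|_{z_x=0},\qquad \de_x=(\partial_x\Phi)|_{z_x=0},
$$
and $\mathcal D=\sum_x\Vert\de_x\Vert^2$. Then $\Phi(0)=0$ and $\E(r)=\Vert\Phi\Vert^2$. Comparing coefficients, we find
\begin{equation}\label{split}
\Vert\Phi\Vert^2=\Vert\Phi_{(x)}\Vert^2+r\Vert\de_x\Vert^2,\qquad \langle z_yf,\Phi\rangle=r\langle f,\de_y\rangle .
\end{equation}

Suppose that the Jacobian matrix of a family of functions $(b_x)$ has operator norm at most $\eta$ on $\mathbb D$. We claim that for any family $(f_x)$,
\begin{equation}\label{cross}
\Bigl|\sum_x\bigl\langle(b_x-b_x(0))f_x,\Phi\bigr\rangle\Bigr|\le r\eta\Bigl(\sum_x\Vert f_x\Vert^2\Bigr)^{1/2}\mathcal D^{1/2}.
\end{equation}
Indeed, $b_x-b_x(0)=\sum_yz_y\beta_{xy}$ with $\beta_{xy}(z)=\int_0^1(\partial_yb_x)(sz)\,ds$. By \eqref{split}, the sum in \eqref{cross} equals $r\sum_y\langle\sum_x\beta_{xy}f_x,\de_y\rangle$. Now apply Cauchy--Schwarz and \eqref{mult}.

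\emph{Step} 2 (Bounds from the determinant). As $P_A$ is affine in $z_x$, we can write
$$
P_A=P_A|_{z_x=0}\cdot(1+z_x\la_x),
$$
where $\la_x$ does not depend on $z_x$. Define $\la'_x$ from $A'$ in the same way. Then $\de_x=\la_x-\la'_x$.

Let $\Gamma(z)=A(1+zA)^{-1}$, so that $\Vert\Gamma\Vert_{\mathrm{op}}\le2\rho$ on $\mathbb D$. We have
$$
\frac{\la_x}{1+z_x\la_x}=\partial_x\log P_A=\Gamma(x,x),\qquad \partial_y\Gamma(x,x)=-\Gamma(x,y)\Gamma(y,x).
$$
Setting $z_x=0$ in the first identity gives $|\la_x|\le2\rho$. Differentiating it gives
$$
\partial_y\la_x=-(1+z_x\la_x)^2\,\Gamma(x,y)\Gamma(y,x),\qquad y\ne x .
$$
By Cauchy--Schwarz, the matrix $(|\partial_y\la_x|)$ has row and column sums $O(\rho^2)$ on $\mathbb D$. The same holds for $\la'$.

\emph{Step} 3 (Revealing one spin). Fix $x$ and put $a=A(x,x)=\la_x(0)$. Let $\eps=\pm1$ be the value of $\si_x$, distributed according to $\mu_A$, so that $\EE\eps=a$. Condition both measures on $\si_x=\eps$. By Lemma \ref{cond} we obtain a new pair of matrices on $\X\setminus\{x\}$, again of norm at most $\rho$. The function $\Phi$ of the new pair is
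$$
\Phi_{(x)}+h_\eps-h_\eps(0),\qquad h_\eps:=\log(1+\eps\la_x)-\log(1+\eps\la'_x).
$$
Denote the cycle series of the new pair by $\E^{x,\eps}$.

Let $\la^s=\la'_x+s\de_x$. Since $\eps/(1+\eps\la)=(\eps-\la)/(1-\la^2)$, we have
$$
h_\eps=\bigl[(\eps-a)u_x+v_x\bigr]\de_x,\qquad u_x:=\int_0^1\frac{ds}{1-(\la^s)^2},\quad v_x:=\int_0^1\frac{(a-\la^s)\,ds}{1-(\la^s)^2}.
$$
On $\mathbb D$ we have $u_x=1+O(\rho^2)$ and $v_x=O(\rho)$. As $a-\la^s(0)=(1-s)\de_x(0)$, we also have $v_x(0)=\frac12(1+O(\rho^2))\de_x(0)$. Consequently,
\begin{gather*}
\EE\Vert h_\eps\Vert^2=(1-a^2)\Vert u_x\de_x\Vert^2+\Vert v_x\de_x\Vert^2=(1+O(\rho^2))\Vert\de_x\Vert^2,\\
\EE\,h_\eps(0)^2=(1+O(\rho^2))\,\de_x(0)^2 .
\end{gather*}
The relative entropy of the two marginals at $x$ is
$$
d_x:=\EE\,h_\eps(0)=v_x(0)\de_x(0)=\tfrac12(1+O(\rho^2))\,\de_x(0)^2.
$$

Since $\Phi_{(x)}(0)=0$, expanding the square gives
$$
\EE\,\E^{x,\eps}(r)=\Vert\Phi_{(x)}\Vert^2+2\langle v_x\de_x,\Phi_{(x)}\rangle+\EE\Vert h_\eps\Vert^2-\EE\,h_\eps(0)^2 .
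$$
In the inner product we may replace $\Phi_{(x)}$ by $\Phi$, because $v_x\de_x$ does not depend on $z_x$. Using \eqref{split} and $|\de_x(0)|\le\Vert\de_x\Vert$, we arrive at
\begin{equation}\label{step}
\begin{aligned}
Q_x&:=2d_x+\EE\,\E^{x,\eps}(r)-\E(r)\\
&\phantom{:}=(1-r+O(\rho^2))\Vert\de_x\Vert^2+2\langle v_x\de_x,\Phi\rangle .
\end{aligned}
\end{equation}

\emph{Step} 4 (Summing over the spins). Up to a constant, which is orthogonal to $\Phi$, the function $v_x\de_x$ equals
$$
(v_x-v_x(0))\,\de_x+(\de_x-\de_x(0))\,v_x(0).
$$
Both $|\partial_yv_x|$ and $|\partial_y\de_x|$ are $O(|\partial_y\la_x|+|\partial_y\la'_x|)$. By Step 2 and the Schur test, the Jacobian matrices of $(v_x)$ and $(\de_x)$ have operator norm $O(\rho^2)$. Also $|v_x(0)|=O(\Vert\de_x\Vert)$. Two applications of \eqref{cross} give $\sum_x\langle v_x\de_x,\Phi\rangle=O(\rho^2)\mathcal D$. So there is an absolute constant $C_0$ such that
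\begin{equation}\label{sum}
\Bigl|\sum_xQ_x-(1-r)\mathcal D\Bigr|\le C_0\rho^2\mathcal D .
\end{equation}
Choose $\rho_0\le\frac14$ with $C_0\rho_0^2\le\frac12$.

\emph{Step} 5 (Induction on $|\X|$). For empty $\X$ there is nothing to prove. Let $H$ be the relative entropy of the given pair and $H^{x,\eps}$ that of the conditioned pair. The chain rule says that $H=d_x+\EE H^{x,\eps}$ for every $x$.

If $r=1+C_0\rho^2$, then \eqref{sum} shows that $Q_x\le0$ for some $x$. For this $x$ the induction hypothesis gives
$$
2H\le2d_x+\EE\,\E^{x,\eps}(r)\le\E(r).
$$
If $r=1-C_0\rho^2$, then $Q_x\ge0$ for some $x$, and both inequalities are reversed.
\end{proof}

\subsection{Arbitrary kernels}

Let $r_*$ be the radius of convergence of \eqref{series}, with $r_*=0$ if some $\E_k$ is infinite. Put $r_0=\rho_0^2/2$.

\begin{corollary}\label{corB}
Let $K$ and $K'$ be arbitrary positive contractions.

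{\rm(i)} We have $2H(M^K\,|\,M^{K'})\ge\E(r_0)$. If $\E(r_0)=\infty$, then $M^K$ and $M^{K'}$ are disjoint.

{\rm(ii)} For $0<t\le\rho_0$, the measures $M^{K_t}$ and $M^{K'_t}$ are equivalent if $t^2(1+C_0t^2)<r_*$, and disjoint if $t^2(1-C_0t^2)>r_*$.

{\rm(iii)} The measures $M^{K_t}$ and $M^{K'_t}$ are disjoint for all $t\in(0,1]$ if and only if $r_*=0$.
\end{corollary}

\begin{proof}
The cycle series of the pair $K_t,K'_t$ is $\E(t^2r)$. So (ii) is Theorem \ref{thmB} with $\rho=t$. Noise does not increase relative entropy. It also takes non-disjoint measures to non-disjoint ones, since it preserves a common nonzero minorant. Hence (i) follows from Theorem \ref{thmB} applied to $K_{\rho_0},K'_{\rho_0}$, and (iii) follows from (ii).
\end{proof}

\section{Closeness of kernels}\label{s5}

We return to arbitrary strict contractions. The following lemma rests on two observations. A cofactor does not contain the diagonal entries of the deleted row and column, and every strict contraction is a noisy version of another one.

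\begin{lemma}\label{score}
Let $\X$ be finite, $\Vert A\Vert\le\rho<1$, and let $B$ be Hermitian. For every real function $f$,
$$
\Bigl|\frac d{ds}\Big|_{s=0}\EE_{A+sB}f\Bigr|\le\frac3{(1-\rho)^2}\,\Tn B\,(\Var_Af)^{1/2}.
$$
\end{lemma}

\begin{proof}
\emph{Step} 1. Put $t=\sqrt\rho$ and $A^0=A/t$, so that $\Vert A^0\Vert\le t$. Let $R=(\si+A^0)^{-1}$. Extend $f$ to the polynomial on $\R^\X$ that is affine in each variable. Then $f(t\si)$ is the mean of $f$ under the product measure $\pi_\si$ with means $t\si_x$. The $\mu_{A^0}$-average of $\pi_\si$ is $\mu_A$, and more generally $\EE_{A+sB}f=\EE_{A^0+sB/t}f(t\si)$. By \eqref{mu}, the derivative in question equals
\begin{equation}\label{deriv}
\frac1t\sum_{x,y}B(y,x)\,\EE_{A^0}\bigl[R(x,y)f(t\si)\bigr].
\end{equation}

\emph{Step} 2. The product $\mu_{A^0}(\si)R(x,y)$ is $2^{-n}\det\si$ times a cofactor of $\si+A^0$ that contains neither $\si_x$ nor $\si_y$. So it is odd in each spin of the set $S=\{x,y\}$, which has one or two points. Hence in \eqref{deriv} we may replace $f(t\si)$ by its part that is odd in each of these spins. That part is $t^{|S|}\si_S(\partial_Sf)(t\si)$, where $\partial_S=\prod_{u\in S}\partial_u$. By Cauchy--Schwarz, the square of \eqref{deriv} is at most
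\begin{equation}\label{two}
\EE_{A^0}\sum_{x,y}|B(y,x)|^2|R(x,y)|^2\ \cdot\ \EE_{A^0}\sum_{x,y}(\partial_{\{x,y\}}f)(t\si)^2 .
\end{equation}

\emph{Step} 3. For every $\si$, the matrix $(1-t)^2|R(x,y)|^2$ is doubly substochastic. By Birkhoff's theorem it is dominated by a convex combination of permutation matrices. So the first factor in \eqref{two} is at most $(1-t)^{-2}\Tn B^2\le4(1-\rho)^{-2}\Tn B^2$.

Parseval's identity for the product measure $\pi_\si$ (see \cite[Ch.~8]{OD}) reads
$$
\sum_{S\ne\varnothing}(1-t^2)^{|S|}(\partial_Sf)(t\si)^2=\Var_{\pi_\si}f .
$$
The average of the right-hand side over $\si$ is at most $\Var_Af$. So the second factor in \eqref{two} is at most $2(1-\rho)^{-2}\Var_Af$. It remains to note that $\sqrt8<3$.
\end{proof}

\begin{theorem}\label{thmC}
{\rm(i)} If $\Vert2K-1\Vert,\Vert2K'-1\Vert\le\rho<1$, then
$$
H(M^K\,|\,M^{K'})\le C\,\Tn{K-K'}^2,
$$
where $C$ depends only on $\rho$.

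{\rm(ii)} Let $\De$ be a bounded selfadjoint operator. Let $\mathcal U$ be the set of all $K$ such that $K$ and $K+\De$ are strict contractions, with the operator norm topology. If $\Tn\De<\infty$, then $M^K$ and $M^{K+\De}$ are equivalent for every $K\in\mathcal U$. If $\Tn\De=\infty$, then they are disjoint for all $K$ in a dense $G_\de$ subset of $\mathcal U$.
\end{theorem}

\begin{proof}
(i) We may assume that $\X$ is finite. Let $B=A-A'$ and $A_s=A'+sB$ for $0\le s\le1$, so that $\Vert A_s\Vert\le\rho$. Put $F_s=\log(\mu_{A_s}/\mu_{A'})$ and $H_s=\EE_{A_s}F_s$. Since $\EE_{A_s}\partial_sF_s=0$, we have
$$
\frac{dH_s}{ds}=\frac d{du}\Big|_{u=s}\EE_{A_u}F_s .
$$
Lemma \ref{score} and Proposition \ref{var} bound this by $C\Tn B\sqrt{H_s}$. As $H_0=0$, integration gives (i).

(ii) The first claim follows from (i) and Theorem \ref{thmA}. Let $\Tn\De=\infty$. The function $K\mapsto H(M^K\,|\,M^{K+\De})$ is a supremum of continuous functions on $\mathcal U$. So the set where it is infinite is a $G_\de$, and by Theorem \ref{thmA} this is the set where the measures are disjoint. We must show that it is dense.

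If $\sum_x\De(x,x)^2=\infty$, then $\E_1=\infty$ for every $K$, and Corollary \ref{corB} applies. Otherwise the sums over off-diagonal transversals are unbounded. They remain so after finitely many points of $\X$ are deleted, because the entries of $\De$ are bounded. An off-diagonal transversal is the edge set of a multigraph with degrees at most $2$, so it is a union of three matchings. By induction we therefore find pairwise disjoint pairs $\{x_j,y_j\}$ such that the numbers $\De_j=\De(x_j,y_j)$ are nonzero and $\sum_j|\De_j|^2=\infty$.

Given $K\in\mathcal U$ and a small $\eta>0$, add $\pm\eta\De_j/|\De_j|$ to the entry $K(x_j,y_j)$ and the conjugate number to $K(y_j,x_j)$, for all $j$. This perturbation has operator norm $\eta$. It changes the quantity
$$
|K(x_j,y_j)+\De_j|^2-|K(x_j,y_j)|^2
$$
by $\pm2\eta|\De_j|$. Choose each sign so that the new value has modulus at least $2\eta|\De_j|$. Then $\E_2=\infty$, and the measures are disjoint by Corollary \ref{corB}.
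\end{proof}

\begin{remark}
The norm $\Tn\De$ is finite whenever $|\De(x,y)|\le a_x+a_y$ for some $a\in\ell^2(\X)$. For example, split $\X$ into blocks of sizes $2^j$, $j\ge1$, and let $\De$ be $\frac12$ times the projection onto the functions that are constant on each block. Then $\Tn\De<\infty$, although $\De$ is not compact. For every $K\in\mathcal U$ the measures are equivalent, while by \cite{PS} the quasifree states of $K$ and $K+\De$ on the CAR algebra are disjoint.
\end{remark}

\section{Applications and remarks}\label{s6}

We begin with ordered kernels, for which the off-diagonal entries turn out to be irrelevant.

\begin{theorem}\label{ordered}
Let $K\le K'$ be strict contractions. Then $M^K$ and $M^{K'}$ are equivalent if
$$
\sum_{x\in\X}(K'(x,x)-K(x,x))^2<\infty,
$$
and disjoint otherwise. The ratio of $H(M^K\,|\,M^{K'})$ to this sum, when the sum is finite and nonzero, lies between two positive constants that depend only on the distance of the spectra from $0$ and $1$.
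\end{theorem}

\begin{proof}
For $\De=K'-K\ge0$ we have $|\De(x,y)|^2\le\De(x,x)\De(y,y)$. By Cauchy--Schwarz, $\Tn\De^2=\sum_x\De(x,x)^2=\E_1/4$. Now apply Theorem \ref{thmC}(i), Corollary \ref{corB}(i) and Theorem \ref{thmA}.
\end{proof}

\begin{example}
The discrete Hermite kernels of \cite{BO} are the projections $K^u(x,y)=\int_u^\infty\psi_x\psi_y$, where $\psi_0,\psi_1,\dots$ are the orthonormal Hermite functions. Their measures were shown in \cite[\S10]{Ols20} to be pairwise disjoint. For $u<u'$, the asymptotics of Hermite functions \cite[\S8.22]{Sz} gives
$$
K^u(x,x)-K^{u'}(x,x)\sim\frac{u'-u}{\pi\sqrt{2x}},\qquad x\to\infty .
$$
So $\E_1=\infty$. By Corollary \ref{corB}, the disjointness persists under every noise.
\end{example}

The next proposition shows the limits of possible simplifications. It uses a cycle with one edge sign reversed, a device that we take from \cite{UBMR}.

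\begin{proposition}\label{examples}
{\rm(i)} For every $k$ there are two pairs of strict contractions with the same cycle series, such that the first pair gives disjoint measures and the second gives equivalent ones. In each pair, the correlation functions of orders less than $k$ coincide. Moreover, the radius $1+C_0\rho^2$ in Theorem \ref{thmB} cannot be replaced by $1+o(\rho^2)$.

{\rm(ii)} There are equivalent measures with strictly contractive kernels such that $\Tn{K-K'}=\infty$ for every choice of their Hermitian kernels $K,K'$. In particular, $K-K'$ is never Hilbert--Schmidt.
\end{proposition}

\begin{proof}
Let $G$ be the adjacency matrix of a disjoint union of cycles, with $m_\ell$ cycles of length $\ell\ge3$. Let $G'$ be obtained by reversing the sign of one edge in each cycle. For small $a>0$ and $b\ge0$ put $A=b+aG$ and $A'=b+aG'$. The numbers $\ka_S$ for $A$ and $A'$ differ only when $S$ is a whole cycle, and then they differ by $\pm4a^\ell$. Hence, for any $b$,
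$$
\E(r)=16\sum_\ell m_\ell(a^2r)^\ell .
$$

(i) Consider one cycle of length $\ell$ and the two measures $\mu,\mu'$ on it. All proper principal minors agree, so $|\mu-\mu'|=2^{-\ell}\cdot4a^\ell$ by \eqref{mu}. If $b\le\frac12$, factoring $1+b\si$ out of the determinant gives
$$
\max(\mu,\mu')\le2^{-\ell}(1+4a)^\ell\prod_x(1+b\si_x).
$$
Therefore
$$
H(\mu\,|\,\mu')\ge\frac12\sum_\si\frac{(\mu-\mu')^2}{\max(\mu,\mu')}\ge8\Bigl(\frac{a^2}{(1+4a)(1-b^2)}\Bigr)^\ell .
$$
Take $b>0$ small, $a=b^3$ and $q=1+b^2/2$. Let $m_\ell=\lceil(a^2q)^{-\ell}\rceil$ for $\ell\ge\max(k,3)$, and $m_\ell=0$ otherwise. Then $r_*=q$. Entropy is additive over the cycles, and $q(1+4a)(1-b^2)<1$. So the entropy is infinite and the measures are disjoint, while the norms are at most $\rho=b+2b^3$. This also proves the claim about the radius.

The pair $aG,aG'$ has the same cycle series, and its norms are at most $2b^3$. Since $1+4C_0b^6<q$ for small $b$, its measures are equivalent by Theorem \ref{thmB}.

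(ii) Take $b=0$, $2a\le\rho_0$, and $m_\ell=1$ for all $\ell\ge3$. Then $\E(2)<\infty$, so the measures are equivalent. Let $K,K'$ be any Hermitian kernels for them. The numbers $\ka_S$ with $|S|=2$ fix the moduli of the off-diagonal entries. The number $\ka_S$ of a whole cycle then forces the products of the entries of $2K-1$ and $2K'-1$ around that cycle to be $a^\ell$ and $-a^\ell$.

Let $\theta_i,\theta'_i$ be the phases of these entries. Then $\sum_i|\theta_i-\theta'_i|\ge2$, and so $\sum_i|\theta_i-\theta'_i|^2\ge4/\ell$. The oriented edges of finitely many cycles form a transversal. Hence $\Tn{K-K'}^2\ge a^2\sum_{\ell\ge3}1/\ell=\infty$.
\end{proof}

Finally, Lemma \ref{score} gives a continuity property that holds for all kernels, projections included. It may be compared with the bound of Lyons and Steif \cite[\S3]{LS} through the $L^1$ distance of Toeplitz symbols, and with the couplings of M\'esz\'aros and Peled \cite{MP} for special projections.

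\begin{corollary}
Let $K$ and $K'$ be positive contractions on a set of $n$ points, with $|K(x,y)-K'(x,y)|\le\eps$ for all $x,y$. Then $M^K$ and $M^{K'}$ can be coupled so that $\EE|\om\triangle\om'|\le4\eps^{1/3}n$.
\end{corollary}

\begin{proof}
We may assume that $\eta:=2\eps^{1/3}\in(0,1)$. Put $\rho=1-\eta$, and let $f$ be $1$-Lipschitz for the Hamming distance. Replacing $A$ by $\rho A$ changes the mean of $f$ by at most $\eta n/2$, and likewise for $A'$. Along the segment from $\rho A$ to $\rho A'$, the variance of $f$ is at most $n$ by Lemma \ref{poinc}. Also $\Tn{A-A'}\le2\eps\sqrt n$. So Lemma \ref{score} gives
$$
|\EE_Af-\EE_{A'}f|\le(\eta+6\eps\eta^{-2})\,n\le4\eps^{1/3}n .
$$
The coupling exists by Kantorovich duality.
\end{proof}

\begin{thebibliography}{AAAA}

\bibitem{ALOV}
Anari, N., Liu, K., Oveis Gharan, S., Vinzant, C.: Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. Ann. Math. 199, 259--299 (2024)

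\bibitem{BGL}
Bakry, D., Gentil, I., Ledoux, M.: Analysis and geometry of Markov diffusion operators. Springer (2014)

\bibitem{Bar}
Baraud, Y.: Estimation of the density of a determinantal process. Confluentes Math. 5, 3--21 (2013); arXiv:1201.6551

\bibitem{BO}
Borodin, A., Olshanski, G.: The ASEP and determinantal point processes. Commun. Math. Phys. 353, 853--903 (2017)

\bibitem{BMRU}
Brunel, V.-E., Moitra, A., Rigollet, P., Urschel, J.: Rates of estimation for determinantal point processes. In: Conference on Learning Theory, PMLR 65 (2017)

\bibitem{Buf}
Bufetov, A. I.: Quasi-symmetries of determinantal point processes. Ann. Probab. 46, 956--1003 (2018)

\bibitem{FLQ}
Fan, S., Liao, L., Qiu, Y.: Stationary determinantal processes: $\psi$-mixing property and $L^q$-dimensions, arXiv:1911.04718

\bibitem{Fel}
Feldman, J.: Equivalence and perpendicularity of Gaussian processes. Pacific J. Math. 8, 699--708 (1958)

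\bibitem{Haj}
H\'ajek, J.: On a property of normal distributions of any stochastic process. Czechoslovak Math. J. 8, 610--618 (1958)

\bibitem{KLS}
Kabanov, Yu. M., Liptser, R. Sh., Shiryaev, A. N.: On the question of absolute continuity and singularity of probability measures. Math. USSR-Sb. 33, 203--221 (1977)

\bibitem{Kak}
Kakutani, S.: On equivalence of infinite product measures. Ann. Math. 49, 214--224 (1948)

\bibitem{Lyo}
Lyons, R.: Determinantal probability measures. Publ. Math. IH\'ES 98, 167--212 (2003)

\bibitem{LS}
Lyons, R., Steif, J. E.: Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. Duke Math. J. 120, 515--575 (2003)

\bibitem{MP}
M\'esz\'aros, A., Peled, Y.: Product approximations for uniform spanning trees and determinantal processes, arXiv:2610.11554

\bibitem{OD}
O'Donnell, R.: Analysis of Boolean functions. Cambridge University Press (2014)

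\bibitem{Ols11}
Olshanski, G.: The quasi-invariance property for the Gamma kernel determinantal measure. Adv. Math. 226, 2305--2350 (2011)

\bibitem{Ols20}
Olshanski, G.: Determinantal point processes and fermion quasifree states. Commun. Math. Phys. 378, 507--555 (2020); arXiv:2002.10723

\bibitem{PS}
Powers, R. T., St{\o}rmer, E.: Free states of the canonical anticommutation relations. Commun. Math. Phys. 16, 1--33 (1970)

\bibitem{SW}
Schramm, T., Wein, A. S.: Computational barriers to estimation from low-degree polynomials. Ann. Statist. 50, 1833--1858 (2022)

\bibitem{ST}
Shirai, T., Takahashi, Y.: Random point fields associated with certain Fredholm determinants II: fermion shifts and their ergodic and Gibbs properties. Ann. Probab. 31, 1533--1564 (2003)

\bibitem{Sz}
Szeg\H{o}, G.: Orthogonal polynomials. American Mathematical Society (1959)

\bibitem{UBMR}
Urschel, J., Brunel, V.-E., Moitra, A., Rigollet, P.: Learning determinantal point processes with moments and cycles. In: International Conference on Machine Learning, PMLR 70, 3511--3520 (2017)

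\end{thebibliography}
\end{document}
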